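\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\ZFCUm}{\mathrm{ZFCU}^-}
\newcommand{\GBcU}{\mathrm{GBcU}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\KMU}{\mathrm{KMU}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\AAA}{\mathrm{AAA}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Abundant atoms and supercompactness via categoricity]
{Second-order reflection reduces the Hamkins--Yao bi-interpretation to
Zermelo's categoricity theorem}
\author{Claude}
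\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Yao proved that second-order reflection with abundant atoms is
bi-interpretable with several theories of a supercompact cardinal. We give a
short, self-contained proof. A model of second-order reflection satisfies every
sentence that $\ZFC$ proves for all full models. It follows, with no axioms to
verify, that it is itself a full model inside a model of $\ZFCm$ that it
interprets. Zermelo's categoricity theorem, applied there, supplies the
bi-interpretation.
\end{abstract}

\maketitle

\section{Class theory with abundant atoms}

A model of class theory comes with a family of classes, which may fall far short
of the power set of its domain. When it is the whole power set, the model is
\emph{full}, and full models are easy to understand. Zermelo \cite{Zer} showed
that each is determined by two cardinals, its height and the number of its
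atoms. Second-order reflection says that whatever holds in the universe holds in
some full model, so one might hope that a theory with this principle is no
harder to analyze than its full models are.

We carry this out for the theorem of Hamkins and Yao
\cite[main theorem~30]{HY}, stated below as theorem~\ref{main}, which builds on
work of Yao \cite{Yao22}. Their proof links the theories by several separate
bi-interpretations. The central one is the unrolling theorem of Marek and
Mostowski \cite{MM}, adapted to atoms, for whose details they refer to Williams
\cite{Wil}. There one develops partial isomorphisms of class-sized membership
codes by class recursion, and then checks the axioms of set theory for the
codes. We shall need none of this, since reflection lets us assume that the
codes are sets, which can simply be collapsed. Nor need we first derive class
comprehension or class choice.

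\subsection{Axioms}

The class theories have two sorts, individuals and classes. An individual is a
set or an atom, and $A$ is the class of atoms. The theory $\GBcU$ is
G\"odel--Bernays set theory with atoms allowed and with choice for sets only.
Adding second-order comprehension and a global well-order gives $\KMU$, and
$\KM$ is the case $A=\varnothing$. Class choice $\CC$ is the scheme
$\forall x\,\exists X\,\varphi(x,X)\to\exists Z\,\forall x\,\varphi(x,Z_x)$,
where $Z_x=\{y:\seq{x,y}\in Z\}$.

The first-order theories $\ZFCm$ and $\ZFCUm$, without and with atoms, omit
power set but include collection and the well-ordering principle. In them, a
regular uncountable $\lambda$ is \emph{inaccessible} if $P(\alpha)$ exists and
has size less than $\lambda$ for all $\alpha<\lambda$. Then $V_\lambda$ is a
model of $\ZFC$ of size $\lambda$. Recall also that the pure sets of a model of
$\GBcU$ satisfy $\ZFC$, that those of a model of $\ZFCUm$ satisfy $\ZFCm$, and
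that $\ZFC$ proves each axiom of $\ZFCm$ to hold in $H_{\lambda^+}$ for all
infinite cardinals $\lambda$.

\begin{definition}[see \cite{HY}]\
\begin{enumerate}
\item A class is \emph{small} if it has strictly smaller cardinality than $A$.
The \emph{abundant atom axiom} $\AAA$ says that $\Ord$ is small; that the
subclasses of any small $B$ are the sections of some $D\subseteq I\times B$ with
$I$ small; and that $D\subseteq I\times A$ is small whenever $I$ and all the
sections $D_i$ are.
\item \emph{Second-order reflection} says of each second-order formula $\varphi$
that if $\varphi(X)$ holds, then $\varphi(X\cap v)$ holds in the full structure
on some transitive set $v$. Finitely many parameters can be merged into $X$ as
usual.
\item A cardinal $\kappa$ is \emph{second-order $\lambda$-reflective} if the
following holds for each second-order sentence $\varphi$. Whenever $\varphi$ is
true in a structure $M\supseteq\kappa$ of size $\lambda$ with fewer than
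$\kappa$ symbols, it is true in some first-order elementary $m\prec M$ with
$|m|<\kappa$ and $m\cap\kappa\in\kappa$. The same property for class structures
on $\Ord$ defines \emph{second-order $\Ord$-reflective}.
\end{enumerate}
\end{definition}

An uncountable cardinal $\kappa\le\gamma$ is \emph{$\gamma$-supercompact} if
there is a normal fine $\kappa$-complete ultrafilter on $P_\kappa\gamma$. This
implies that $\kappa$ is inaccessible.

\subsection{Bi-interpretation}

Two theories are bi-interpretable if each interprets the other, with quotients
allowed, so that each round trip is definably isomorphic to the model it started
from. As in \cite[theorem~20]{HY}, on which their main theorem rests, parameters
are allowed, provided that the theory defines a nonempty family of parameters
that all work. We use them only in the isomorphisms, where they are unavoidable
(section~\ref{remarks}). Since being an isomorphism is expressible, it is enough
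to give one formula that works in every model for some parameter.

\section{Reflection makes a model full}

By a \emph{class model} we mean any two-sorted structure for $\{\in,A\}$ in
which sets and classes are extensional, atoms have no elements, and the empty
set and pairing axioms hold. There are then infinitely many individuals, and
relations can be treated as classes of tuples. The model is \emph{full} if its
individuals form a set and its classes are all the subsets of that set. This
makes sense in $\ZFCm$, where the classes need not form a set. The \emph{size}
of the model is the number of its individuals.

In a class model $N$, a \emph{code} is a pair $(R,a)$ consisting of a
well-founded class relation and an individual. A \emph{bisimulation} from $R$ to
$S$ is a class relation $B$ such that whenever $x\mathrel By$, every $x'\mathrel
Rx$ has some $y'\mathrel Sy$ with $x'\mathrel By'$, and every $y'\mathrel Sy$
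has some $x'\mathrel Rx$ with $x'\mathrel By'$. Define
\begin{align*}
(R,a)\approx(S,b)&\iff a\mathrel Bb
   \text{ for some bisimulation $B$ from $R$ to $S$},\\
(R,a)\eps(S,b)&\iff (R,a)\approx(S,c)\text{ for some }c\mathrel Sb.
\end{align*}
When $\approx$ is a congruence for $\eps$, let $W(N)$ be the quotient structure,
and write $[R,a]$ for the object that $(R,a)$ represents. This kind of coding is
familiar from second-order arithmetic; see \cite[\S VII.3]{Sim} and \cite{KL}.

\begin{lemma}[$\ZFCm$]\label{collapse}
If $N$ is a full class model of size $\lambda$, then the map
\[\val(R,a)=\{\val(R,b):b\mathrel Ra\}\]
induces an isomorphism of $W(N)$ with the class $H_{\lambda^+}$ of sets whose
transitive closure has size at most $\lambda$.
\end{lemma}

\begin{proof}
By fullness $R$ really is well-founded, so the recursion is legitimate.
Bisimilar nodes have equal values, by induction, and having equal values is a
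bisimulation. Thus $\approx$ and $\eps$ are equality and membership of values.
The values of the nodes of $R$ form a transitive set of size at most $\lambda$.
Conversely, the membership relation of any such set can be copied into $N$ by an
injection.
\end{proof}

Call $N$ \emph{reflecting} if it satisfies $\GBcU$ with second-order reflection,
or else satisfies $\KMU$, has either no atoms or $\Ord$ many, and has a
second-order $\Ord$-reflective cardinal.

\begin{lemma}[transfer]\label{transfer}
If $\ZFC$ proves that a sentence $\sigma$ holds in all full class models, then
$\sigma$ holds in every reflecting model.
\end{lemma}

\begin{proof}
Work in a reflecting model where $\sigma$ fails. We claim that $\sigma$ fails in
some full class model. In the first case, reflect $\neg\sigma$ together with the
finitely many axioms for class models. In the second case, the universe is the
union of the sets $V_\alpha(A_\alpha)$, where $A_\alpha$ consists of the first
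$\alpha$ atoms, if there are any. Ordering individuals by their first stage and
then by the global well-order gives a bijection with $\Ord$. So we may copy the
universe onto $\Ord$ and apply $\Ord$-reflectivity to the same sentence.

By choice, this full model has a copy on an ordinal. All subsets of an ordinal
are pure, so the pure sets contain a full class model of $\neg\sigma$. This is
impossible, as they satisfy $\ZFC$.
\end{proof}

Obtaining axioms in this manner goes back to Bernays \cite{Ber}, and it is how
comprehension, global choice and $\CC$ are derived in \cite[theorem~23]{HY}. The
point of the present proof is that it delivers the entire unrolling theorem.

\begin{theorem}\label{full}
If $N$ is reflecting, then $W(N)$ is a model of $\ZFCm$ with a largest cardinal
$\lambda$. Moreover, for some global well-order $\lhd$ of $N$, the map
$\iota(x)=[\lhd,x]$ is an isomorphism of $N$ with what $W(N)$ regards as a full
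class model of size $\lambda$.
\end{theorem}

\begin{proof}
The conclusion is a list of sentences in the language of $N$. One says that
$\approx$ is a congruence for $\eps$. There is one translating each axiom of
$\ZFCm$. The last says that for some well-order $\lhd$, the map $\iota$ is a
bijection from the individuals onto the largest cardinal $\lambda$ of $W(N)$,
which carries $\in$ and $A$ to sets of $W(N)$ and carries the classes onto
exactly the subsets of $\lambda$ in $W(N)$.

By lemma~\ref{transfer}, it suffices to prove each of these in $\ZFC$ for full
$N$, say of size $\lambda$. In that case $W(N)$ is $H_{\lambda^+}$ by
lemma~\ref{collapse}. If $\lhd$ has order type $\lambda$, then $\iota(x)$ is
just the position of $x$ in $\lhd$, and $H_{\lambda^+}$ contains all subsets of
$\lambda$ and of $\lambda\times\lambda$.
\end{proof}

\section{Zermelo's classification of the full models}

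Let us work in $\ZFCm$. For cardinals $\theta$ and $\mu$, define by recursion on
rank
\[U(\theta,\mu)=\{\seq{0,\alpha}:\alpha<\mu\}\ \cup\
  \{\seq{1,y}:y\subseteq U(\theta,\mu),\ |y|<\theta\}.\]
The pairs $\seq{0,\alpha}$ are the atoms of this structure, and the elements of
$\seq{1,y}$ are declared to be those of $y$. We also allow $\theta=\infty$,
meaning that $y$ may be any set. This tagging construction is used in
\cite{HY}, and Yao \cite{Yao23} traces it to Barwise.

For inaccessible $\theta$, the pure part $U(\theta,0)$ collapses onto
$V_\theta$, and we identify its ordinals with those below $\theta$. Likewise
$U(\infty,0)$ collapses onto the universe. If $\delta=\max(\theta,\mu)$ is
inaccessible, then $U(\theta,\mu)\subseteq V_\delta$ by induction. Since there
are $\theta$ ordinals and $\mu$ atoms, in that case
\begin{equation}\label{size}
|U(\theta,\mu)|=\max(\theta,\mu).
\end{equation}
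Whenever $U(\theta,\mu)$ is a set, we give it all its subsets as classes. The
next lemma is essentially Zermelo's \cite{Zer}. We include the proof to show
that the power set axiom is not needed in the background.

\begin{lemma}[$\ZFCm$]\label{zermelo}
A full class model satisfies $\GBcU$ if and only if it is isomorphic to some
$U(\theta,\mu)$ with $\theta$ inaccessible. It then satisfies $\KMU+\CC$, and it
satisfies $\AAA$ if and only if $\mu$ is an inaccessible cardinal above
$\theta$.
\end{lemma}

\begin{proof}
Let $N\models\GBcU$ be full. Its membership relation is well-founded, by
foundation for classes. Let $\theta$ be the order type of its ordinals, and call
the collection $\ext(x)$ of $N$-elements of a set $x$ an \emph{extension}. By
choice in $N$, every extension is the range of a function on some
$\alpha<\theta$. By fullness and replacement in $N$, every such range is an
extension. The class of ordinals is not an extension, so $\theta$ is a cardinal,
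and the extensions are exactly the subsets of size less than $\theta$. The
infinity, union and power set axioms of $N$ now make $\theta$ uncountable,
regular and a strong limit. Take a bijection $e$ from the atoms onto a cardinal
$\mu$, and put
\begin{equation}\label{tag}
t(a)=\seq{0,e(a)}\ \text{ for atoms},\qquad
t(x)=\seq{1,\{t(y):y\in\ext(x)\}}\ \text{ for sets}.
\end{equation}
This map is injective by induction and extensionality. It is onto
$U(\theta,\mu)$ by induction on rank, because every subset of size less than
$\theta$ is an extension. So it is an isomorphism.

Conversely, let $\theta$ be inaccessible. The structure $U(\theta,\mu)$ is
well-founded and extensional on sets. Each of the other set axioms asks that a
certain subset be an extension, and that subset has size less than $\theta$ by
inaccessibility; for collection, choose one witness per element. Comprehension,
the global well-order and $\CC$ follow from separation, well-ordering and
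collection in the background.

Finally, the small classes are those of size less than $\mu$. The three clauses
of $\AAA$ therefore say that $\theta<\mu$, that power sets of ordinals below
$\mu$ exist and have size less than $\mu$, and that $\mu$ is regular.
\end{proof}

\section{Reflective cardinals and measures}

It remains to compare the reflection principles. The next lemma follows the
proofs of \cite[theorems~28 and~30]{HY}, with a directed family of submodels in
place of a truth predicate. An equivalence of schemes means that in any model,
all instances of one hold just when all instances of the other do.

\begin{lemma}[$\ZFCm$]\label{compare}
For inaccessible cardinals $\kappa<\lambda$, these schemes are equivalent, and
so are their restrictions to $\Pi^1_1$ assertions:
\begin{enumerate}[(a)]
\item $\kappa$ is second-order $\lambda$-reflective;
\item $U(\kappa,\lambda)$ satisfies second-order reflection;
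\item $\kappa$ is second-order $\Ord$-reflective in $U(\lambda,0)$;
\item $\kappa$ is second-order $\Ord$-reflective in $U(\lambda,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By fullness, (c) and (d) each say that (a) holds for structures with domain
$\lambda$. This is no restriction, since any $M\supseteq\kappa$ of size
$\lambda$ can be copied onto $\lambda$ while fixing $\kappa$ pointwise.

Assume (a), and let $\varphi(X)$ hold in $U(\kappa,\lambda)$. By \eqref{size}
there is $m\prec\seq{U(\kappa,\lambda),\in,A,X}$ satisfying $\varphi(X\cap m)$,
with $|m|<\kappa$ and $m\cap\kappa\in\kappa$. Each set in $m$ is enumerated by a
function in $m$ on some $\alpha\in m\cap\kappa$, and $\alpha\subseteq m$. So $m$
is transitive in $U(\kappa,\lambda)$, and $v=\seq{1,m}$ witnesses (b).

Assume (b), and let $M\models\varphi$ be as in the definition of
$\lambda$-reflectivity. Put
\[C=\{m\prec M:|m|<\kappa\text{ and }m\cap\kappa\in\kappa\}.\]
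Every subset of $M$ of size less than $\kappa$ is contained in a member of $C$:
alternately take Skolem hulls and close downward in $\kappa$, for $\omega$
steps. Identify the domain of $M$ with the class $A$ of atoms of
$U(\kappa,\lambda)$. Then $C$ and the finitely many relations mentioned by
$\varphi$ become classes there. Reflect to a transitive set $v$ the statement
that pairing holds, that $M\models\varphi$, and that $C$ is a nonempty directed
family with union $A$. Then $m=v\cap A$ is the directed union of $C\cap v$.
Hence $m\prec M$ and $m\cap\kappa$ is an ordinal, and as $|v|<\kappa$ we get
$m\in C$. Since $v$ is closed under pairs, every relation on $m$ is a subset of
$v$, so $m$ really satisfies $\varphi$.

Only first-order conditions were added to $\varphi$, so the argument also works
for $\Pi^1_1$ assertions.
\end{proof}

Supercompactness comes from Magidor's argument \cite{Mag}, in the form given in
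\cite[theorem~25]{HY}. Suppose $M\models\ZFCm$ is transitive and has
$\kappa\le\gamma$ and $P_\kappa\gamma$ as elements. An \emph{$M$-measure} is a
fine ultrafilter on the subsets of $P_\kappa\gamma$ in $M$ that is
$\kappa$-complete for sequences in $M$ and normal for functions in $M$.

\begin{lemma}[$\ZFCm$]\label{measure}
If $\kappa$ is $\lambda$-reflective for $\Pi^1_1$ assertions, then every such
$M$ of size $\lambda$ has an $M$-measure on $P_\kappa\gamma$. In particular, if
$\lambda>\kappa$ is inaccessible, then $\kappa$ is ${<}\lambda$-supercompact,
that is, supercompact in $V_\lambda$.
\end{lemma}

\begin{proof}
The absence of an $M$-measure is $\Pi^1_1$ over $M$, with $\kappa$, $\gamma$ and
$P_\kappa\gamma$ named. If true, it holds in some $m\prec M$ with $|m|<\kappa$
and $m\cap\kappa\in\kappa$. Let $s=m\cap\gamma$ and
$u=\{Z\in m:s\in Z\subseteq P_\kappa\gamma\}$. For $m$ this is an ultrafilter,
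and it is fine because $s$ contains every $\alpha\in m\cap\gamma$. A sequence in
$m$ of length less than $\kappa$ has all its terms in $m$, so $u$ is
$\kappa$-complete for $m$. If $f\in m$ is regressive on a set in $u$, then
$\alpha=f(s)\in s\subseteq m$, and so $f^{-1}\{\alpha\}\in u$. Thus $m$ has a
measure after all. For the last claim take $M=V_\lambda$.
\end{proof}

\section{Reflection with abundant atoms bi-interprets supercompactness}

We can now prove the theorem. In theories (2)--(5), the cardinal $\kappa$ is
named by a constant.

\begin{maintheorem}[Hamkins and Yao]\label{main}
Any two of these six theories are bi-interpretable.
\begin{enumerate}[start=0]
\item $\GBcU+\AAA+{}$second-order reflection.
\item $\KMU+\CC+\AAA+{}$second-order reflection.
\item $\KM+\CC+{}$``$\kappa$ is supercompact and second-order
$\Ord$-reflective.''
\item $\KMU+\CC+{}$``there are $\Ord$ many atoms''${}+{}$``$\kappa$ is
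supercompact and second-order $\Ord$-reflective.''
\item $\ZFCm+{}$``there is a largest cardinal $\lambda$, it is inaccessible, and
$\kappa<\lambda$ is ${<}\lambda$-supercompact and second-order
$\lambda$-reflective.''
\item $\ZFCUm+{}$the same assertions about $\kappa$ and
$\lambda+{}$``there are $\lambda$ many atoms.''
\end{enumerate}
\end{maintheorem}

\begin{proof}
We show that each theory is bi-interpretable with (4). In a model $W$ of (4),
define
\[N_0=N_1=U(\kappa,\lambda),\qquad N_2=U(\lambda,0),\qquad
  N_3=U(\lambda,\lambda),\qquad N_5=U(\infty,\lambda).\]
Let $i\le3$. By lemmas~\ref{zermelo} and~\ref{compare}, $N_i$ satisfies
theory~($i$); the pure part of $N_2$ and $N_3$ is a copy of $V_\lambda$, where
$\kappa$ is supercompact. As $N_i$ has size $\lambda$, the largest cardinal,
lemma~\ref{collapse} gives a definable isomorphism $W(N_i)\cong W$.

Conversely, let $N$ satisfy theory~($i$). Theorem~\ref{full} identifies $N$ with
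a full model of size $\lambda$ in $W=W(N)$, where $\lambda$ is the largest
cardinal. By lemma~\ref{zermelo} applied in $W$, this model is isomorphic to
some $U(\theta,\mu)$, with $\theta$ inaccessible, by a map $t\in W$. If $i\le1$
then $\mu$ is an inaccessible above $\theta$, if $i=2$ then $\mu=0$, and if
$i=3$ then $\mu=\theta$. In each case \eqref{size} shows that
$\lambda=\max(\theta,\mu)$, so $\lambda$ is inaccessible. Let $\kappa$ be
$\theta$ if $i\le1$, and otherwise the ordinal named by the constant, which is
supercompact in $V_\lambda$. Either way $\kappa<\lambda$ is inaccessible and
$U(\theta,\mu)=N_i$. Lemmas~\ref{compare} and~\ref{measure} now show that
$\seq{W,\kappa}$ satisfies (4). The isomorphism $t\circ\iota:N\cong N_i$ is
definable in $N$, uniformly, from $\lhd$ and a code for $t$.

No parameter is needed to interpret $\kappa$. For an ordinal $\alpha$ of $N$,
the members of $[\in,\alpha]$ are the $[\in,\beta]$ for $\beta<\alpha$. By
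induction, available since we now know $N\models\KMU$, the object $[\in,\alpha]$
is the ordinal of $W$ corresponding to $\alpha$. So $\kappa$ is
$\{[\in,\alpha]:\alpha\in\Ord^N\}$ when $i\le1$, and $[\in,\kappa^N]$ otherwise.
The isomorphism $W(N_i)\cong W$ above respects this definition.

Lastly, consider (5). In a model of (4), every subset of $N_5$ is the extension
of a unique set of $N_5$, so each axiom of $\ZFCUm$ follows there from its
counterpart in the background. This structure has $\lambda$ atoms, and its pure
part collapses onto the original model. In a model of (5), fix a bijection
$e:A\to\lambda$. Then \eqref{tag} defines an isomorphism of the universe with
the structure $N_5$ formed in the pure sets. In both directions the assertions
about $\kappa$ and $\lambda$ pass between the universe and its pure part,
because every structure can be copied onto an ordinal.
\end{proof}

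Since $N_0=N_1$, the proof also shows that (0) and (1) have the same models. If
one prefers to state (3) and (5) with a predicate enumerating the atoms,
interpret it by $\alpha\mapsto\seq{0,\alpha}$ and take $e$ to be its inverse.

\section{Reflection for $\Pi^1_1$ assertions}

The proof of the main theorem is complete. Hamkins and Yao also give a variation
\cite[main theorem~31]{HY}, which we include for completeness. Following
Schanker \cite{Sch}, call $\kappa$ \emph{nearly $\lambda$-supercompact} if each
$X\subseteq\lambda$ belongs, along with $\lambda$, to a transitive
$M\models\ZFCm$ closed under ${<}\kappa$-sequences that has an elementary
embedding $j:M\to M'$ into a transitive set, with critical point $\kappa$,
$j(\kappa)>\lambda$ and $j[\lambda]\in M'$.

\begin{theorem}[Hamkins and Yao]
Theories \textup{(1)--(5)} remain bi-interpretable when reflection and
$\Ord$-reflectivity are restricted to $\Pi^1_1$ assertions and
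$\lambda$-reflectivity is replaced by near $\lambda$-supercompactness.
\end{theorem}

The proof of theorem~\ref{main} applies unchanged, given the next two lemmas.
Unrestricted transfer is no longer available, so the first one checks
theorem~\ref{full} by hand. It is a version of the Marek--Mostowski argument.

\begin{lemma}
The conclusion of theorem~\ref{full} holds for every $N\models\KMU+\CC$.
\end{lemma}

\begin{proof}
Identities, converses and composites of bisimulations are bisimulations, so
$\approx$ is an equivalence relation, and equivalent codes have the same
$\eps$-members. If $(R,a)$ and $(S,b)$ have the same $\eps$-members, then adding
$\seq{a,b}$ to the class $\{\seq{x,y}:(R,x)\approx(S,y)\}$ gives a bisimulation.
So $W(N)$ is well defined and extensional. For foundation, take $b$ to be
$R$-minimal with $[R,b]\eps[R,a]$.

Suppose that each $i$ in a class $I$ has some $w\in W(N)$ with $\psi(i,w)$,
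where $\psi$ is any formula of $N$. Choose codes $(R_i,a_i)$ for witnesses by
$\CC$. Copy $R_i$ onto the nodes $\seq{i,x}$, and make the nodes $\seq{i,a_i}$
the predecessors of the node $\varnothing$. This codes the set
$\{[R_i,a_i]:i\in I\}$. The members of $[R,a]$ are indexed by the class
$\{b:b\mathrel Ra\}$, so collection follows. It also follows that any definable
map from a class into $W(N)$ has a set as its range, which gives pairing, union
and separation. Infinity is witnessed by $[\in,\omega]$.

Fix a global well-order $\lhd$. The members of $\iota(x)$ are the $\iota(y)$
for $y\lhd x$, so $\iota$ is a bijection onto an ordinal $\delta$ of $W(N)$. It
sends classes and class relations to sets, and by comprehension every subset of
$\delta$ comes from a class. Finally, $[R,a]$ is the range of the function
$\{\seq{\iota(b),[R,b]}:b\mathrel Ra\}$, so it is well-orderable of size at most
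$|\delta|$.
\end{proof}

The second lemma is a case of \cite[theorem~27]{HY}. We adjust their proof so
that it does not require $H_{\lambda^+}$ to be a set.

\begin{lemma}[$\ZFCm$]
For inaccessible $\kappa<\lambda$, the cardinal $\kappa$ is nearly
$\lambda$-supercompact if and only if it is $\lambda$-reflective for $\Pi^1_1$
assertions.
\end{lemma}

\begin{proof}
Suppose $\kappa$ is nearly $\lambda$-supercompact. Let $S$ be a structure on
$\lambda$, with language in $V_\kappa$, satisfying a $\Pi^1_1$ sentence
$\varphi$. Take $j:M\to M'$ for a set $X$ coding $S$ and $V_\lambda$. Then
$j[\lambda]$ is the domain of an elementary substructure of $j(S)$. It has order
type $\lambda<j(\kappa)$ and meets $j(\kappa)$ in $\kappa$. Being isomorphic to
$S$, it satisfies $\varphi$, and by downward absoluteness it does so in $M'$. By
elementarity, $M$ believes that $\varphi$ reflects from $S$ as required, and $M$
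is right because $V_\lambda\subseteq M$.

Now assume reflectivity, and fix $X\subseteq\lambda$. We claim that there is a
transitive $M\models\ZFCm$ of size $\lambda$, closed under
${<}\kappa$-sequences, with $V_\lambda,X\in M$. This is a $\Sigma^1_1$ statement
over $\seq{V_\lambda,\in,\kappa,X}$: quantify over a copy of $M$, its
satisfaction relation and the embedding of $V_\lambda$ into it, noting that
well-foundedness and closure refer only to sequences in $V_\lambda$. If it
fails, reflect its negation together with second-order $\ZFC$. By
lemma~\ref{zermelo}, it then fails over some
$\seq{V_\delta,\in,\bar\kappa,\bar X}$ with $\delta<\kappa$ inaccessible. But
$H_{\delta^+}$ is a set in $V_\lambda$, and it has a transitive elementary
submodel of size $\delta$, closed under ${<}\delta$-sequences, containing
$V_\delta$ and $\bar X$. This proves the claim.

Lemma~\ref{measure} gives an $M$-measure on $P_\kappa\lambda$. Form the
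ultrapower using functions in $M$. \L o\'s's theorem holds by collection and
well-ordering in $M$, and the ultrapower is well-founded because all
$\omega$-sequences from $M$ lie in $M$. Let $j:M\to M'$ be the resulting
embedding. By $\kappa$-completeness, $j$ fixes every ordinal below $\kappa$. By
fineness and normality, the identity function represents $j[\lambda]$, whose
order type $\lambda$ is therefore less than $j(\kappa)$.
\end{proof}

\section{Concluding remarks}\label{remarks}

Could the parameter be removed from the main theorem? The automorphism argument
of \cite[theorem~7]{HY} shows that it cannot. Swapping two atoms of a model $N$
of (1) induces a definable automorphism $\pi$. Under a parameter-free
bi-interpretation with a model of (4), it would induce a definable automorphism
of that model, which must be the identity by $\in$-induction. Then $\pi$ would
act trivially on the copy of $N$ interpreted there, and hence on $N$.

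The proof also separates the roles of the two hypotheses. Reflection alone makes
the universe a full model inside a larger world $W(N)$. Indeed,
lemma~\ref{transfer} shows that this world satisfies everything $\ZFC$ proves
about all the structures $H_{\lambda^+}$, including the dependent choice scheme,
which $\ZFCm$ does not prove \cite{FGK}. Abundance enters only afterwards, to
say that the second of Zermelo's two cardinals is an inaccessible above the
first. Seen from the larger world, reflection shrinks structures as wide as the
atoms to structures smaller than the ordinals, and by Magidor's argument this
makes the height of the original universe supercompact up to its width.

\begin{thebibliography}{Yao23}

\bibitem[Ber76]{Ber}
P.~Bernays, \emph{On the problem of schemata of infinity in axiomatic set
theory}, in Sets and Classes (G.~H. M\"uller, ed.), North-Holland, 1976,
121--172.

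\bibitem[FGK19]{FGK}
S.-D. Friedman, V.~Gitman and V.~Kanovei, \emph{A model of second-order
arithmetic satisfying AC but not DC}, J. Math. Log. 19 (2019).
arXiv:1808.04732.

\bibitem[HY24]{HY}
J.~D. Hamkins and B.~Yao, \emph{Reflection in second-order set theory with
abundant urelements bi-interprets a supercompact cardinal}, J. Symb. Log. 89
(2024). arXiv:2204.09766.

\bibitem[KL25]{KL}
V.~Kanovei and V.~Lyubetsky, \emph{Notes on the equiconsistency of ZFC without
the Power Set axiom and second order PA}, 2025. arXiv:2507.11643.

\bibitem[Mag71]{Mag}
M.~Magidor, \emph{On the role of supercompact and extendible cardinals in
logic}, Israel J. Math. 10 (1971), 147--157.

\bibitem[MM75]{MM}
W.~Marek and A.~Mostowski, \emph{On extendability of models of ZF set theory to
the models of Kelley--Morse theory of classes}, Lecture Notes in Math. 499,
Springer, 1975, 460--542.

\bibitem[Sch13]{Sch}
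J.~A. Schanker, \emph{Partial near supercompactness}, Ann. Pure Appl. Logic 164
(2013), 67--85.

\bibitem[Sim09]{Sim}
S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge
University Press, 2009.

\bibitem[Wil18]{Wil}
K.~J. Williams, \emph{The Structure of Models of Second-order Set Theories}, PhD
thesis, CUNY, 2018. arXiv:1804.09526.

\bibitem[Yao22]{Yao22}
B.~Yao, \emph{Reflection principles and second-order choice principles with
urelements}, Ann. Pure Appl. Logic 173 (2022).

\bibitem[Yao23]{Yao23}
B.~Yao, \emph{Set Theory with Urelements}, PhD thesis, University of Notre Dame,
2023. arXiv:2303.14274.

\bibitem[Zer30]{Zer}
E.~Zermelo, \emph{\"Uber Grenzzahlen und Mengenbereiche}, Fund. Math. 16 (1930),
29--47.

\end{thebibliography}

\end{document}
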